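\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\DeclareMathOperator{\codim}{codim}

\title{The Lewis--Reiner Conjecture for Well-Generated\\ Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Lewis and Reiner conjectured in 2016 that the Hurwitz orbit of a reflection factorization of a Coxeter element in a well-generated complex reflection group is determined by the multiset of conjugacy classes of its factors. This was known for the real groups, the infinite families, and three of the twenty non-real exceptional groups. We prove the conjecture in full, without computer calculations. The main step is a length reduction, which we obtain from a maximum principle on Hurwitz spaces.
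\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional Hermitian space. A \emph{reflection} is a unitary map of finite order whose fixed space is a hyperplane. A \emph{complex reflection group} is a finite group $W\le U(V)$ generated by its set $T$ of reflections; our general reference is \cite{LT}. A tuple $(t_1,\dots,t_N)\in T^N$ with product $g$ is a \emph{reflection factorization} of $g$. The least possible $N$ is denoted by $\ell(g)$, and factorizations of that length are \emph{reduced}. The braid group on $N$ strands acts on the factorizations of $g$ of length $N$ by the \emph{Hurwitz moves}
\[
\sigma_i\colon(\dots,t_i,\ t_{i+1},\dots)\longmapsto(\dots,t_{i+1},\ t_{i+1}^{-1}t_it_{i+1},\dots).
\]
Two tuples in one orbit are \emph{Hurwitz equivalent}, written $\ut\sim\ut'$.

The \emph{rank} $n$ of $W$ is the codimension of its fixed space, and $W$ is \emph{well generated} if $n$ reflections suffice to generate it. If $W$ is irreducible and well generated, let $h$ be its largest invariant degree. A \emph{Coxeter element} is then an element of order $h$ with an eigenvector that lies on no reflecting hyperplane \cite{Bessis,RRS}. In the reducible case it is a product of Coxeter elements of the irreducible components.

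\medskip
The subject of this paper is the following conjecture \cite[Conjecture~6.3]{LR}.

\begin{conjecture}[Lewis--Reiner]\label{conj}
Let $c$ be a Coxeter element of a well-generated complex reflection group $W$. Two reflection factorizations of $c$ are Hurwitz equivalent if and only if they have the same multiset of $W$-conjugacy classes.
\end{conjecture}

A Hurwitz move preserves the multiset of classes, so only the ``if'' part needs proof.

For reduced factorizations the conjecture is a theorem of Bessis, and an ingredient of his proof of the $K(\pi,1)$ property \cite{Bessis}. In arbitrary length it was proved for real groups by Lewis and Reiner \cite{LR}, for $G(m,1,n)$ and $G(m,m,n)$ by Lewis \cite{Lewis}, for $G_4$ and $G_5$ by Peterson \cite{Peterson}, and for $G_6$ by Gawankar, Lazreq, Rai and Sabar \cite{GLRS}. Wegener and Yahiatene \cite{WY2} extended the real case to infinite Coxeter groups. To our knowledge, the seventeen groups $G_k$ with
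\[
k\in\{8,9,10,14,16,17,18,20,21,24,25,26,27,29,32,33,34\}
\]
have remained open. We treat all groups together.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for every well-generated complex reflection group.
\end{theorem}

We take our plan from Wegener's work \cite{Wegener} on a different conjecture, which concerns arbitrary elements of real groups and whose complex analogue is false \cite[Remark~4.4]{LW}. There, factorizations are shortened by splitting off cancelling pairs, they are put in a normal position described by labels, and the labels are adjusted by conjugating cancelling pairs. In a real group the shortening is provided by \cite[Corollary~1.4]{LR}, whose proofs \cite{LR,WY} depend on real root systems or on the Coxeter length. Most of our work goes into a substitute for it.

Call a tuple of reflections \emph{tight} if no tuple in its Hurwitz orbit has two adjacent entries with the same reflecting hyperplane. Reduced factorizations are tight.

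\begin{theorem}\label{thm:tight}
Let $(t_1,\dots,t_N)$ be a tight reflection factorization of an element $g$ of a complex reflection group $W$.
\begin{enumerate}
\item[(a)] Every vector fixed by $g$ is fixed by all of $t_1,\dots,t_N$.
\item[(b)] If $W$ is well generated and $g$ is a Coxeter element, then the factorization is reduced.
\end{enumerate}
\end{theorem}

To prove this we view a tuple as a branched cover of the sphere, attach a $V$-valued harmonic map to it, and force the branch points to collide in a controlled way. The idea of deforming a curve while keeping the periods of a harmonic differential fixed, and applying the maximum principle along the deformation, is due to Grushevsky and Krichever \cite{GK,Krichever}, who used it to study complete subvarieties of $\mathcal M_g$. We use an equivariant version of it.

\medskip
\textbf{Outline of the paper.} Section~\ref{sec:reduction} proves Theorem~\ref{thm:tight}. Beyond the results quoted in Lemmas~\ref{lem:bessis} and~\ref{lem:rrs}, it makes no use of the Shephard--Todd classification. Section~\ref{sec:proof} derives a normal position for the factorizations of a Coxeter element, compares the labels, and proves Theorem~\ref{thm:main}.

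\medskip
\textbf{Notation.} Fixed spaces are written $V^g$ and $V^G$. We put $g^w=w^{-1}gw$ and conjugate tuples entrywise. A \emph{block} is a sequence of consecutive entries of a tuple, and $(B_1,\dots,B_k)$ is the concatenation of the blocks $B_j$. Inner products are linear in the first argument, and $\ii=\sqrt{-1}$.

\section{A length reduction}\label{sec:reduction}

In Sections~\ref{ss:covers}--\ref{ss:degen} we fix a tuple $\ut=(t_1,\dots,t_N)$ of reflections with product $g$, generating a finite group $G\le U(V)$. We assume
\begin{equation}\label{eq:standing}
V^G=0\qquad\text{and}\qquad n:=\dim V\ge2 ,
\end{equation}
so that $N\ge2$. We also fix a unit vector $v$ and $\theta\in[0,1)$ with $gv=\exp(2\pi\ii\theta)\,v$.

\subsection{Branched covers and a harmonic map}\label{ss:covers}

For the complement of a finite set in $\CC$, we use a large positive real number as base point and compose loops from left to right. A \emph{geometric basis} of the fundamental group is a free basis whose members are freely homotopic to small counterclockwise circles about the punctures, in some order, and whose product is a large counterclockwise circle. By Artin's theorem \cite[Theorem~1.9]{Birman}, any two geometric bases are related by Hurwitz moves. Put
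\[
X=\Bigl\{x\in\CC^N:\ x_i\ne x_j\text{ for }i\ne j,\ \sum_i x_i=0\Bigr\}.
\]
Let $\mathcal H$ be the set of pairs $y=(x,\rho)$, where $x\in X$ and $\rho\colon\pi_1(\CC\setminus\{x_1,\dots,x_N\})\to G$ is a homomorphism that maps geometric bases into the Hurwitz orbit of $\ut$. The \emph{Hurwitz space} $\mathcal H$ is a finite covering space of $X$, hence a complex manifold of dimension $N-1$. Positive real numbers act on it by rescaling the plane.

A point $y\in\mathcal H$ defines a compact connected Riemann surface $C_y$ with an action of $G$ and a quotient map $z\colon C_y\to\mathbb P^1$, together with a lift of the base point. Let $D=z^{-1}(\infty)$. The part of $C_y$ over $\max_i|x_i|<|z|\le\infty$ is a disjoint union of discs, one around each point of $D$. Let $P\in D$ be the centre of the disc containing the lifted base point. Its stabilizer is $\langle g\rangle$. On this disc, punctured at $P$, define
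\[
\chi=\begin{cases} z^{\theta}\,v&\text{if }\theta>0,\\ \log|z|^2\;v&\text{if }\theta=0,\end{cases}
\]
where $z^\theta$ is positive at the lifted base point. This map is single-valued and satisfies $\chi(gp)=g\chi(p)$. We extend it $G$-equivariantly to the other punctured discs.

\begin{lemma}\label{lem:harmonic}
There is a unique $G$-equivariant harmonic map $\phi_y\colon C_y\setminus D\to V$ such that $\phi_y-\chi$ extends harmonically across $D$.
\end{lemma}

\begin{proof}
Multiplying $\chi$ by a cut-off function of $|z|$ gives a smooth equivariant map $\tilde\chi$ on $C_y\setminus D$ that equals $\chi$ near $D$. The form $\partial\bar\partial\tilde\chi$ vanishes near $D$, so it extends smoothly to $C_y$. Its integral lies in $V^G=0$. Hence it equals $\partial\bar\partial A$ for a smooth map $A\colon C_y\to V$, which we make equivariant by averaging. Take $\phi_y=\tilde\chi-A$. Two solutions differ by a harmonic map on $C_y$, that is, by a constant, and this constant lies in $V^G=0$.
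\end{proof}

\begin{definition}
The \emph{capacity} $\kappa(y)\ge0$ is defined by
\begin{align*}
\kappa(y)^{2\theta}&=\int_{\CC}\Bigl|\frac{\partial\phi_y}{\partial\bar z}\Bigr|^2\,d\mathrm{Area}&&\text{if }\theta>0,\\
\log\kappa(y)^2&=-\operatorname{Re}\bigl\langle(\phi_y-\chi)(P),\,v\bigr\rangle&&\text{if }\theta=0.
\end{align*}
\end{definition}

The integrand is a function of $z$ alone because $G$ is unitary. If $\theta>0$, then $\chi$ is holomorphic, so $\bar\partial\phi_y$ is an antiholomorphic form on all of $C_y$. In terms of its components $\omega_1,\dots,\omega_n$ in an orthonormal basis of $V$, we have
\begin{equation}\label{eq:cup}
\kappa(y)^{2\theta}=\frac{\ii}{2|G|}\sum_{j=1}^n\int_{C_y}\overline{\omega_j}\wedge\omega_j=:Q\bigl([\bar\partial\phi_y]\bigr).
\end{equation}
This is finite. The Hermitian form $Q$ is given by the cup product on $H^1(C_y,V)$, so it does not depend on the complex structure.

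Rescaling the plane by $\lambda>0$ replaces $\phi_y(z)$ by $\lambda^\theta\phi_y(z/\lambda)$. In both cases it follows that
\begin{equation}\label{eq:scale}
\kappa(\lambda y)=\lambda\,\kappa(y).
\end{equation}

\subsection{Deformations with constant periods}

\begin{lemma}\label{lem:dim}
The space $(H^1(C_y,\CC)\otimes V)^G$ has dimension $d:=N-n-\dim V^g$.
\end{lemma}

\begin{proof}
Triangulate $\mathbb P^1$ with $x_1,\dots,x_N,\infty$ among the vertices, and lift the triangulation to $C_y$. In the complex of equivariant $V$-valued cochains, a simplex of $\mathbb P^1$ contributes the fixed space of the stabilizer of one of its lifts. This space has dimension $n-1$ for each $x_i$, dimension $\dim V^g$ for $\infty$, and dimension $n$ for all other simplices. The Euler characteristic of the complex is therefore $2n-N-(n-\dim V^g)=-d$. Its cohomology in degrees $0$ and $2$ is $V^G=0$.
\end{proof}

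\begin{lemma}\label{lem:leaf}
The function $\kappa$ is continuous on $\mathcal H$. Through every point of $\mathcal H$ there is a nonconstant holomorphic disc on which $\kappa$ is constant.
\end{lemma}

\begin{proof}
Fix $y_0\in\mathcal H$, and write $C_0$, $\phi_0$, and so on for the objects attached to it. Choose disjoint small discs in $\CC$ about its $N$ finite branch points. Let $U$ be a small ball about $y_0$, to be shrunk when necessary. Over $U$ the curves $C_y$ form a holomorphic family with an action of $G$. For $y\in U$ choose a diffeomorphism of $\mathbb P^1$ that is supported in the chosen discs and, near each branch point of $y_0$, is the translation to the corresponding branch point of $y$. We let it depend smoothly on $y$ and be the identity for $y=y_0$. These maps lift to equivariant diffeomorphisms $\tau_y\colon C_0\to C_y$, which respect $z$ outside the chosen discs and respect $\chi$ near $D$.

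All forms below are $V$-valued and equivariant. Put $\Lambda=(H^1(C_0,\CC)\otimes V)^G$. Pulling back the Hodge decomposition of $C_y$ by $\tau_y$ gives
\[
\Lambda=F_y\oplus F_y',
\]
where $F_y$ consists of the classes of holomorphic forms and $F'_y$ of the classes of antiholomorphic forms.

\smallskip
\emph{Step 1: two families of forms.} For fixed $l\ge0$, the meromorphic forms on $C_y$ with polar divisor at most $lD$ form a holomorphic vector bundle over $U$, by Riemann--Roch and Grauert's theorem. Taking polar parts along $D$ is a holomorphic bundle map. It has constant rank, since its kernel consists of the holomorphic forms. For large $l$ its image contains the polar part of $\partial\chi$ at every $y$, as the form $\partial\phi_y$ shows. So there are meromorphic forms $\alpha_y$, depending holomorphically on $y$, that have the polar part of $\partial\chi$ and satisfy $\alpha_0=\partial\phi_0$. The complex conjugate argument gives antimeromorphic forms $\alpha'_y$, depending antiholomorphically on $y$, that have the polar part of $\bar\partial\chi$ and satisfy $\alpha'_0=\bar\partial\phi_0$. Then
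\[
\xi_y=\tau_y^*\alpha_y-\alpha_0\qquad\text{and}\qquad \xi'_y=\tau_y^*\alpha'_y-\alpha'_0
\]
are smooth closed forms on all of $C_0$, and they vanish for $y=y_0$.

The preimage in $C_0$ of the chosen discs is a disjoint union of discs. Along a fixed path that avoids it, the integral of $\xi_y$ is holomorphic in $y$ and the integral of $\xi'_y$ is antiholomorphic in $y$. Such paths generate the first homology and join any two points of $D$. In particular $[\xi_y]\in\Lambda$ is holomorphic in $y$, and $[\xi'_y]$ is antiholomorphic. For the same reason $F_y$ varies holomorphically and $F'_y$ varies antiholomorphically.

After shrinking $U$ we have $\Lambda=F_y\oplus F'_0=F_0\oplus F'_y$. Subtract from $\alpha_y$ the holomorphic form that represents the $F_y$-component of $[\xi_y]$ in the first decomposition. Correct $\alpha'_y$ likewise by an antiholomorphic form, using the second decomposition. All the properties above are preserved, and now
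\begin{equation}\label{eq:normalized}
[\xi_y]\in F'_0\qquad\text{and}\qquad[\xi'_y]\in F_0\qquad(y\in U).
\end{equation}

\smallskip
\emph{Step 2: a formula for $\kappa$.} There are a unique holomorphic form $\mu_y$ and a unique antiholomorphic form $\mu'_y$ on $C_y$ with
\[
[\xi_y]+[\xi'_y]=[\tau_y^*\mu_y]+[\tau_y^*\mu'_y],
\]
and they depend continuously on $y$. Thus $\xi_y+\xi'_y-\tau_y^*(\mu_y+\mu'_y)=dA_y$ for a smooth equivariant map $A_y\colon C_0\to V$. The map $(\phi_0+A_y)\circ\tau_y^{-1}$ has differential $(\alpha_y-\mu_y)+(\alpha'_y-\mu'_y)$, so it is harmonic. It is equivariant, and its difference from $\chi$ is smooth across $D$. By Lemma~\ref{lem:harmonic} it equals $\phi_y$. For $\theta>0$, equation \eqref{eq:cup} now gives
\begin{equation}\label{eq:kpos}
\kappa(y)^{2\theta}=Q\bigl([\alpha'_0]+[\xi'_y]-[\tau_y^*\mu'_y]\bigr).
\end{equation}

For $\theta=0$, choose for each $w\in G$ a path in $C_0$ from $wP$ to $P$ that avoids the preimage of the chosen discs. Let $J(\omega)\in V$ be the average of the integrals of a form $\omega$ along these $|G|$ paths. Since $\sum_wA_y(wP)\in V^G=0$, we have $J(dA_y)=A_y(P)$. Hence
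\begin{equation}\label{eq:kzero}
\log\kappa(y)^2=\log\kappa(y_0)^2-\operatorname{Re}\bigl\langle J\bigl(\xi_y+\xi'_y-\tau_y^*(\mu_y+\mu'_y)\bigr),\,v\bigr\rangle .
\end{equation}
These two formulas show that $\kappa$ is continuous.

\smallskip
\emph{Step 3: counting equations.} Let $Z\subseteq U$ be defined by
\[
[\xi_y]=0\qquad\text{and}\qquad[\xi'_y]=0,
\]
together with, if $\theta=0$, the further equation
\[
\langle J(\xi_y),v\rangle+\overline{\langle J(\xi'_y),v\rangle}=0 .
\]
Then $y_0\in Z$. On $Z$ we have $\mu_y=\mu'_y=0$, so $\kappa$ is constant on $Z$ by \eqref{eq:kpos} and \eqref{eq:kzero}.

By \eqref{eq:normalized}, the first condition amounts to $\dim F'_0$ holomorphic equations, and the complex conjugate of the second amounts to $\dim F_0$ holomorphic equations. This makes $d$ equations in total. The further equation is holomorphic as well. By Lemma~\ref{lem:dim} and \eqref{eq:standing},
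\[
\dim U-d=n-1+\dim V^g\ge1+\dim V^g .
\]
The further equation is imposed only when $\theta=0$, and then $\dim V^g\ge1$. In either case $Z$ is an analytic set of positive dimension at $y_0$. It therefore contains a nonconstant holomorphic disc through $y_0$.
\end{proof}

\subsection{Degeneration of the cover}\label{ss:degen}

\begin{lemma}\label{lem:inf}
The infimum of $\kappa$ on $\{(x,\rho)\in\mathcal H:\|x\|=1\}$ is zero.
\end{lemma}

\begin{proof}
Suppose that $\kappa\ge\varepsilon>0$ on this set. Put $\delta(x)=\prod_{i<j}(x_i-x_j)$, a homogeneous polynomial of degree $m=\binom N2$, and consider
\[
\Phi(y)=\frac{\|\delta(x)\,x\|}{\kappa(y)^{m+1}}\qquad\bigl(y=(x,\rho)\in\mathcal H\bigr).
\]
This function is positive and continuous, and it is invariant under rescaling by \eqref{eq:scale}. For $\|x\|=1$ it is at most $\varepsilon^{-m-1}|\delta(x)|$. For each $\eta>0$, the conditions $\|x\|=1$ and $|\delta(x)|\ge\eta$ define a compact subset of $\mathcal H$, because $\mathcal H\to X$ is a finite covering. So $\Phi$ attains its maximum at some $y_0\in\mathcal H$.

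On the disc through $y_0$ given by Lemma~\ref{lem:leaf}, the Euclidean norm of the holomorphic map $\delta(x)x$ has a maximum at $y_0$. Hence $\delta(x)x$ is constant on the disc. Then $\delta(\delta(x)x)=\delta(x)^{m+1}$ is constant, so $\delta(x)$ is constant, and so is $x$. As $\mathcal H\to X$ is a covering, the disc is constant, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degen}
There are $k\ge2$ nonempty blocks $B_1,\dots,B_k$, with products $u_1,\dots,u_k$, such that $\ut\sim(B_1,\dots,B_k)$ and at least one of the following holds.
\begin{enumerate}
\item[(i)] The elements $u_1,\dots,u_k$ have a common nonzero fixed vector.
\item[(ii)] We have $\theta>0$, and there are distinct points $p_1,\dots,p_k\in\CC$ and a multivalued holomorphic map $\phi\colon\CC\setminus\{p_1,\dots,p_k\}\to V$ with monodromy $u_1,\dots,u_k$ along a geometric basis of loops about $p_1,\dots,p_k$. For every homogeneous $G$-invariant polynomial $f$ on $V$, the function $f\circ\phi$ is a polynomial in $z$. If $f(v)\ne0$, its degree is exactly $\theta\deg f$.
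\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inf} there are points $y_\nu=(x^\nu,\rho_\nu)$ with $\|x^\nu\|=1$ and $\kappa(y_\nu)\to0$. We pass to subsequences freely. Assume that $x^\nu$ converges, and let $p_1,\dots,p_k$ be the distinct coordinates of the limit. The limit has norm $1$ and coordinate sum $0$, so $k\ge2$. Put $\Omega=\CC\setminus\{p_1,\dots,p_k\}$.

Choose disjoint small discs about the $p_j$. For large $\nu$ they contain all coordinates of $x^\nu$. Restricting $\rho_\nu$ to their complement gives a homomorphism $\rho\colon\pi_1(\Omega)\to G$, and we may assume that it does not depend on $\nu$, because $G$ is finite. Join the base point to the discs by disjoint arcs, and number the $p_j$ so that this gives a geometric basis $\gamma_1,\dots,\gamma_k$ of $\pi_1(\Omega)$. For one large $\nu$, split each $\gamma_j$ into loops about the branch points inside the $j$th disc. The result is a geometric basis for $x^\nu$. Applying $\rho_\nu$ to it gives $\ut\sim(B_1,\dots,B_k)$, where $B_j$ is nonempty and has product $u_j=\rho(\gamma_j)$.

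Write $\phi_\nu=\phi_{y_\nu}$, and let $M_\nu$ be the maximum of $|\phi_\nu|$ over the circle $|z|=2$. Over this circle $|\chi|\le2$. The norm of a harmonic map is subharmonic, so the maximum principle on $C_{y_\nu}$ gives
\begin{equation}\label{eq:bounds}
|\phi_\nu|\le M_\nu\quad\text{over }|z|\le2,\qquad\quad|\phi_\nu-\chi|\le M_\nu+2\quad\text{over }2\le|z|\le\infty .
\end{equation}
By continuation from the base point, we regard $\phi_\nu$ as a $\rho$-equivariant harmonic map on the part of the universal cover $\widetilde\Omega$ that lies over the complement of the discs. We may let the radii of the discs tend to $0$ as $\nu\to\infty$, so these domains exhaust $\widetilde\Omega$. Recall that a locally bounded sequence of harmonic maps has a subsequence that converges locally uniformly, together with all derivatives.

\smallskip
Suppose first that $M_\nu\to\infty$ along a subsequence. By \eqref{eq:bounds} we may assume that $\phi_\nu/M_\nu$ converges to a $\rho$-equivariant harmonic map $\psi$ on $\widetilde\Omega$ with $|\psi|\le1$. At some point over $|z|=2$ the value of $\psi$ is a unit vector $v'$. The harmonic function $\operatorname{Re}\langle\psi,v'\rangle$ attains its maximum $1$ there, so it is constant, and $\psi\equiv v'$. By equivariance every $u_j$ fixes $v'$. Thus (i) holds.

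\smallskip
Suppose now that $M_\nu$ is bounded. Then $(\phi_\nu-\chi)(P)$ is bounded by \eqref{eq:bounds}. Since $\kappa(y_\nu)\to0$, this rules out $\theta=0$. We may assume that $\phi_\nu$ converges to a $\rho$-equivariant harmonic map $\phi$ on $\widetilde\Omega$. The integral of $|\partial\phi/\partial\bar z|^2$ over any compact subset of $\Omega$ is at most $\lim\kappa(y_\nu)^{2\theta}=0$, so $\phi$ is holomorphic. By \eqref{eq:bounds}, $\phi$ is bounded over $|z|\le2$. Over $|z|\ge2$, its continuation from the base point is $z^\theta v+O(1)$.

Let $f$ be $G$-invariant and homogeneous of degree $r$. Then $f\circ\phi$ is single-valued and holomorphic on $\Omega$, and bounded near each $p_j$, so it is entire. At infinity it equals $f(v)z^{r\theta}+O(|z|^{(r-1)\theta})$. This gives (ii).
\end{proof}

\subsection{Tight factorizations}

The \emph{discriminant} of a complex reflection group $W$ is the invariant polynomial $\Delta=\prod_H l_H^{|W_H|}$. Here $H$ runs over the reflecting hyperplanes, $l_H$ is a linear form with kernel $H$, and $W_H$ is the cyclic group fixing $H$ pointwise. A \emph{parabolic subgroup} is the pointwise stabilizer of a subspace. By Steinberg's theorem it is generated by the reflections it contains. We need the following known facts.

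\begin{lemma}[{\cite[Theorem~2.4 and Section~7]{Bessis}, \cite[Section~6]{Ripoll}}]\label{lem:bessis}
Let $W$ be well generated of rank $n$, with Coxeter element $c$.
\begin{enumerate}
\item[(a)] We have $V^c=V^W$ and $\ell(c)=n$. The reduced factorizations of $c$ form one Hurwitz orbit, and each of them generates $W$.
\item[(b)] If $\ell(u)+\ell(u^{-1}c)=n$, then the pointwise stabilizer of $V^u$ in $W$ is well generated, and $u$ is one of its Coxeter elements.
\item[(c)] If $W$ is irreducible, then $\deg\Delta=nh$.
\end{enumerate}
\end{lemma}

These sources take the eigenvalue in the definition of a Coxeter element to be $\exp(2\pi\ii/h)$. Such Coxeter elements always exist, and the next result transfers the statements to all the others.

\begin{lemma}[{\cite[Theorem~1.3 and Proposition~1.4]{RRS}}]\label{lem:rrs}
If $W$ is irreducible and well generated, then the automorphisms of $W$ that preserve $T$ act transitively on its Coxeter elements.
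\end{lemma}

Two reflections have the same hyperplane exactly when their product lies in $T\cup\{1\}$, since otherwise the fixed space of the product has codimension $2$. Hence automorphisms that preserve $T$ also preserve tightness. Note also that every block of a tight tuple is tight.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tight}}]
(a) We use induction on $N$. Let $G=\langle t_1,\dots,t_N\rangle$. Passing to the orthogonal complement of $V^G$, we may assume $V^G=0$, and we must show $V^g=0$. If $\dim V\le1$, then tightness forces $N\le1$ and the claim is clear. Let $\dim V\ge2$, and suppose that $g$ fixes a unit vector $v$. Apply Lemma~\ref{lem:degen} with $\theta=0$. Alternative (i) must hold, so some $v'\ne0$ is fixed by all $u_j$. Each $B_j$ is tight and has fewer than $N$ entries, so by induction all its entries fix $v'$. The entries of the blocks together generate $G$. This contradicts $V^G=0$.

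\smallskip
(b) Write $c=g$. We use induction on $N$, for all well-generated groups at once, and we may assume $V^W=0$. If the rank $n$ is at most $1$, then $N\le n$ by tightness. Suppose that $W$ is reducible. Reflections from different components commute, so Hurwitz moves sort the tuple into one nonempty block for each component. These blocks are reduced by induction, so $N=n$.

Now let $W$ be irreducible with $n\ge2$. By Lemma~\ref{lem:rrs} we may assume that $cv=\exp(2\pi\ii/h)v$ for a unit vector $v$ with $\Delta(v)\ne0$. The group $G=\langle t_1,\dots,t_N\rangle$ satisfies $V^G\subseteq V^c=0$. Apply Lemma~\ref{lem:degen} with $\theta=1/h$. Since $u_1\cdots u_k=c$ fixes no nonzero vector, alternative (ii) holds. By Lemma~\ref{lem:bessis}(c), the polynomial $\Delta\circ\phi$ has degree exactly $n$. Let $n_j\ge0$ be its order of vanishing at $p_j$. We claim that
\begin{equation}\label{eq:length}
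\ell(u_j)\le n_j .
\end{equation}

Let $f\colon V\to\CC^n$ be the quotient map given by a system of basic invariants of $W$, and write $\Delta=\Delta_0\circ f$. Over the complement of $\{\Delta_0=0\}$, the map $f$ is a Galois covering with group $W$. The composite $\psi=f\circ\phi$ is a polynomial map $\CC\to\CC^n$. Take a closed disc $E$ about $p_j$ that contains no other $p_i$ and no zero of $\Delta_0\circ\psi$ apart from $p_j$. As $\phi$ lifts $\psi$, the monodromy of the covering along the loop $\psi(\partial E)$ is conjugate to $u_j$.

Let $\Sigma$ be the image under $f$ of the set of points that lie on at least two reflecting hyperplanes. It has complex dimension at most $n-2$, so $\{q-\psi(z):q\in\Sigma,\ z\in E\}$ has measure zero in $\CC^n$. Choose a very small vector $a$ outside this set. Then $\psi+a$ avoids $\Sigma$ on $E$, and it has the same monodromy along $\partial E$ as $\psi$, up to conjugacy. By Rouch\'e's theorem, $\Delta_0(\psi+a)$ has at most $n_j$ zeros in $E$. At each zero, the value of $\psi+a$ is the image of a point lying on exactly one hyperplane $H$. The stabilizer of that point is $W_H$, by Steinberg's theorem. The monodromy around the zero is therefore conjugate into $W_H$, so it lies in $T\cup\{1\}$. Thus $u_j$ is a product of at most $n_j$ reflections, which is \eqref{eq:length}.

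We obtain
\[
n=\ell(c)\le\sum_j\ell(u_j)\le\sum_jn_j\le n,
\]
so equality holds throughout. The element $u_j^{-1}c$ is a product of conjugates of the $u_i$ with $i\ne j$. Hence $\ell(u_j)+\ell(u_j^{-1}c)=n$. By Lemma~\ref{lem:bessis}(b), $u_j$ is a Coxeter element of the pointwise stabilizer $W_j$ of $V^{u_j}$. The block $B_j$ is tight, so its entries lie in $W_j$ by part~(a). It has fewer than $N$ entries, so by induction its length is the rank of $W_j$. This rank is $\codim V^{u_j}\le\ell(u_j)$. Summing over $j$ gives $N\le n$.
\end{proof}

\begin{remark}
Part (a) shows that, in any complex reflection group, the reduced factorizations of any element lie in the smallest parabolic subgroup containing it. It also contains the real length reduction of \cite{LR}. Indeed, for a tight tuple the fixed spaces of the partial products $t_1\cdots t_j$ form a decreasing chain. In a real group their dimensions alternate in parity, so the chain decreases strictly and the tuple is reduced.
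\end{remark}

\section{A proof for the well-generated groups}\label{sec:proof}

We now use Theorem~\ref{thm:tight}(b) to put every factorization of a Coxeter element in a normal position. We then show that normal positions with the same multiset of classes are Hurwitz equivalent.

\subsection{Two operations on blocks}

Both operations are standard. The second is the version for blocks of the conjugation of cancelling pairs; see \cite{Kanev}, \cite[Lemma~2.5]{WY} and \cite[Lemmas~2.1 and~3.1]{Wegener}.

\begin{lemma}\label{lem:cable}
Let $B_1,\dots,B_k$ be blocks with products $b_1,\dots,b_k$. Suppose that a braid takes $(b_1,\dots,b_k)$ to $(b'_1,\dots,b'_k)$, and that its strand ending in position $j$ starts in position $\pi(j)$. Then $(B_1,\dots,B_k)\sim(B'_1,\dots,B'_k)$, where $B'_j$ is a conjugate of $B_{\pi(j)}$ with product $b'_j$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be blocks with products $a$ and $b$. Moving the entries of one across the other gives
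\begin{equation}\label{eq:blocks}
(A,B)\sim(B,A^{b})\qquad\text{and}\qquad(A,B)\sim(B^{a^{-1}},A).
\end{equation}
This is the claim for the braids $\sigma_i^{\pm1}$, and these generate the braid group.
\end{proof}

\begin{lemma}\label{lem:null}
A block $B$ with product $1$ can be moved to any place in a tuple, and it can be replaced by $B^w$ for any $w$ in the group generated by the other entries. Both changes are achieved by Hurwitz moves that restore the other entries.
\end{lemma}

\begin{proof}
For an entry $t$ outside $B$, the relations \eqref{eq:blocks} give $(t,B)\sim(B,t)\sim(t,B^t)$. The first equivalence moves $B$ freely, and the second conjugates it by $t$. As the group is finite, $w$ is a product of such entries.
\end{proof}

\subsection{Standard generators and a normal position}

Until Section~\ref{ss:final}, $W$ is irreducible and well generated of rank $n$. By Lemma~\ref{lem:rrs} it is enough to treat one Coxeter element $c$. We choose it, together with a reduced factorization $(s_1,\dots,s_n)$, as follows.

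If all reflections of $W$ have order $2$, any choice will do. Otherwise, by the Shephard--Todd classification, $W$ is one of the Shephard groups in the table below; see \cite{Coxeter} or the tables in \cite{BMR}.

\begin{center}
\begin{tabular}{@{}ll@{\qquad}ll@{\qquad}ll@{\qquad}ll@{}}
\toprule
$G_4$&$3[3]3$&$G_9$&$4[6]2$&$G_{17}$&$5[6]2$&$G_{25}$&$3[3]3[3]3$\\
$G_5$&$3[4]3$&$G_{10}$&$4[4]3$&$G_{18}$&$5[4]3$&$G_{26}$&$3[3]3[4]2$\\
$G_6$&$3[6]2$&$G_{14}$&$3[8]2$&$G_{20}$&$3[5]3$&$G_{32}$&$3[3]3[3]3[3]3$\\
$G_8$&$4[3]4$&$G_{16}$&$5[3]5$&$G_{21}$&$3[10]2$&$G(m,1,n)$&$m[4]2[3]\cdots[3]2$\\
\bottomrule
\end{tabular}
\end{center}

\noindent Here $m\ge3$. The symbol $e_1[q_1]e_2\cdots[q_{n-1}]e_n$ records a presentation of $W$ on reflections $s_1,\dots,s_n$, each of which generates the pointwise stabilizer of its hyperplane. The relations say that $s_i^{e_i}=1$, that non-adjacent generators commute, and that $s_is_{i+1}s_i\cdots=s_{i+1}s_is_{i+1}\cdots$ with $q_i$ factors on each side. We call the last relation a \emph{braid relation of length $q_i$}. For these groups we take $c=s_1\cdots s_n$, which is a Coxeter element by \cite[Theorem~1.3]{RRS}.

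In both cases let $e_i$ be the order of $s_i$ and $H_i$ its hyperplane. Then $W=\langle s_1,\dots,s_n\rangle$ and $W_{H_i}=\langle s_i\rangle$. We divide $\{1,\dots,n\}$ into \emph{families}, putting $i$ and $j$ in the same family if $s_i$ and $s_j$ are conjugate.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item[(a)] Every reflecting hyperplane lies in the $W$-orbit of some $H_i$.
\item[(b)] Nontrivial powers $s_i^a$ and $s_j^b$ are conjugate if and only if $i$ and $j$ are in the same family and $a\equiv b\pmod{e_i}$.
\item[(c)] For the groups in the table, the families are the maximal intervals in which consecutive indices are joined by odd $q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an orbit $\mathcal O$ of hyperplanes, $W$ acts by scalars on $\Pi=\prod_{H\in\mathcal O}l_H$. A reflection whose hyperplane is not in $\mathcal O$ fixes a point where $\Pi\ne0$, so it fixes $\Pi$. A reflection with hyperplane $H\in\mathcal O$ does not fix $\Pi$, because $\Pi$ vanishes to order one along $H$. Since the $s_i$ generate $W$, some $H_i$ lies in $\mathcal O$. This proves (a).

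If all reflections have order $2$, then (b) is the definition of a family. Otherwise let $I$ be an interval as in (c). The braid relations of odd length make the $s_i$ with $i\in I$ conjugate; let $e$ be their order. The presentation gives a homomorphism $W\to\mathbb Z/e\mathbb Z$ that sends these generators to $1$ and all others to $0$. These homomorphisms are constant on conjugacy classes, which proves (b) and (c).
\end{proof}

\begin{definition}
A \emph{label vector} is a sequence $L=(L_1,\dots,L_n)$, where $L_i$ is a finite multiset of nonzero elements of $\mathbb Z/e_i\mathbb Z$ with sum $1$. We put $\us(L)=(A_1,\dots,A_n)$, where the block $A_i$ has the entries $s_i^a$ for $a\in L_i$. Such a tuple is \emph{in normal position}.
\end{definition}

The entries of $A_i$ commute, so their order does not affect the Hurwitz orbit. The product of $A_i$ is $s_i$. Hence $\us(L)$ is a reflection factorization of $c$, and it generates $W$. The next proof merges adjacent factors, as is done for $G_4$, $G_5$ and $G_6$ in \cite{Peterson,GLRS}.

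\begin{lemma}\label{lem:normal}
Every reflection factorization of $c$ is Hurwitz equivalent to one in normal position.
\end{lemma}

\begin{proof}
We use induction on the length $N$. For $N=n$ this is Lemma~\ref{lem:bessis}(a). Let $N>n$. By Theorem~\ref{thm:tight}(b) the factorization is not tight. So we may assume that it has adjacent entries $r,r'$ with the same hyperplane.

Suppose that $rr'\ne1$. Replacing the pair by the reflection $rr'$ gives a shorter factorization, which some braid takes to normal position. Apply Lemma~\ref{lem:cable} to this braid, with $(r,r')$ as one block and all other blocks of length one. We obtain the same tuple in normal position, except that one entry $s_i^a$ is replaced by a conjugate of $(r,r')$ with product $s_i^a$. The two new entries have the same hyperplane as their product, so they lie in $W_{H_i}=\langle s_i\rangle$. The resulting tuple is in normal position.

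Suppose that $rr'=1$. Move the pair to the end by Lemma~\ref{lem:null}, and put the other $N-2$ entries in normal position by induction. They generate $W$. By Lemmas~\ref{lem:classes}(a) and~\ref{lem:null} we can conjugate the pair to some $(s_i^a,s_i^{-a})$ and move it into the block $A_i$.
\end{proof}

\subsection{Comparison of the labels}

\begin{lemma}\label{lem:g16}
In $G_{16}$, the elements $s_1^2$ and $s_2^2$ satisfy a braid relation of length $5$.
\end{lemma}

\begin{proof}
The assignment
\[
s_1\mapsto\Bigl(\begin{pmatrix}1&1\\0&1\end{pmatrix},1\Bigr),\qquad s_2\mapsto\Bigl(\begin{pmatrix}1&0\\-1&1\end{pmatrix},1\Bigr)
\]
respects the relations $5[3]5$, so it defines a homomorphism $G_{16}\to\mathrm{SL}_2(\mathbb F_5)\times\mathbb Z/5\mathbb Z$. The image projects onto both factors. These have no common nontrivial quotient, since $\mathrm{SL}_2(\mathbb F_5)$ is perfect, so the homomorphism is onto. Both groups have order $600$, so it is an isomorphism. Multiplying out shows that $s_1^2s_2^2s_1^2s_2^2s_1^2$ and $s_2^2s_1^2s_2^2s_1^2s_2^2$ both map to $\bigl(\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr),0\bigr)$.
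\end{proof}

\begin{lemma}\label{lem:exchange}
Let $L$ be a label vector, and let $i\ne j$ lie in one family. Let $K\subseteq L_i$ and $K'\subseteq L_j$ be sub-multisets, possibly empty, with the same sum $a$. Let $L^*$ arise from $L$ by exchanging $K$ and $K'$. Then $\us(L)\sim\us(L^*)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $a=0$;
\item[(b)] $W$ is in the table and $j=i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Gather the entries labelled by $K$ into a block. It has product $1$. The other entries form a tuple in normal position, so they generate $W$. By Lemma~\ref{lem:null} we can conjugate the block by an element taking $s_i$ to $s_j$, and then move it into $A_j$. Now do the same with $K'$ in the opposite direction.

(b) By (a) we may assume $a\ne0$. Put $x=s_i^a$ and $y=s_{i+1}^a$. Suppose first that $x$ and $y$ satisfy a braid relation of odd length $2l+1$. The braid $\sigma_1^2$ conjugates a pair by its product. The braid relation says that $y^{(xy)^l}=x$, so $\sigma_1^{2l+1}$ takes $(x,y)$ to a pair with first entry $x$ and product $xy$. Thus it fixes $(x,y)$, while interchanging the two strands.

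Put the entries labelled by $K$ at the end of $A_i$ and those labelled by $K'$ at the start of $A_{i+1}$. Apply Lemma~\ref{lem:cable} to these two blocks and the braid $\sigma_1^{2l+1}$. The new first block is the old second block conjugated by some $w$ with $y^w=x$. Then $s_{i+1}^w$ has hyperplane $H_i$. It also has the same determinant as $s_i$, so it equals $s_i$. Hence the new first block consists of the $s_i^b$ with $b\in K'$. Likewise the new second block consists of the $s_{i+1}^b$ with $b\in K$. We have reached $\us(L^*)$.

The required braid relation holds for $a=1$ by Lemma~\ref{lem:classes}(c). If it holds for $a$, then it holds for $-a$, by taking inverses. According to the table, two cases remain: $W=G_{16}$ with $a=\pm2$, and $W=G_8$ with $a=2$. In the first case Lemma~\ref{lem:g16} supplies the relation. In the second case $L_i\setminus K$ and $L_{i+1}\setminus K'$ have sum $-1$, so they can be exchanged. After that we exchange the entire $i$th and $(i+1)$st multisets, which have sum $1$. The two exchanges together turn $L$ into $L^*$.
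\end{proof}

\begin{theorem}\label{thm:irr}
Conjecture~\ref{conj} holds if $W$ is irreducible.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} it suffices to compare tuples $\us(L)$ and $\us(L')$ with the same multiset of classes. By Lemma~\ref{lem:classes}(b), for every family $I$ the multisets $L_i$ with $i\in I$ have the same union $M$, counted with multiplicity, as the $L'_i$ with $i\in I$. An exchange within one family does not affect the other families. So we fix $I$, let $e$ be the common order of its generators, and make $L$ and $L'$ agree on $I$. If $|I|=1$, they already agree.

Suppose that $e=2$. Each $L_i$ with $i\in I$ consists of an odd number of ones. By Lemma~\ref{lem:exchange}(a) we can move pairs of ones to the smallest index of $I$ until every other index carries a single one. Doing the same with $L'$ gives the same result.

Suppose that $e\ge3$ and $|I|=2$. Then $W$ is in the table and $I=\{i,i+1\}$. The multiset differences $K=L_i\setminus L'_i$ and $K'=L'_i\setminus L_i$ have the same sum, because $L_i$ and $L'_i$ do. The equality of the unions gives $K'\subseteq L_{i+1}$. Exchanging $K$ and $K'$ by Lemma~\ref{lem:exchange}(b) turns $(L_i,L_{i+1})$ into $(L'_i,L'_{i+1})$.

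Finally suppose that $e\ge3$ and $|I|\ge3$. Then $W$ is $G_{25}$ or $G_{32}$, so $e=3$ and $I=\{1,\dots,n\}$. Put $K_0=\{1\}$ if $1\in M$, and $K_0=\{2,2\}$ otherwise. Then $K_0$ has sum $1$ and is contained in some $L_i$. Exchanging entire adjacent multisets by Lemma~\ref{lem:exchange}(b), we may assume $K_0\subseteq L_1$. The rest of $L_1$ has sum $0$, and we move it to $L_2$ by Lemma~\ref{lem:exchange}(a). Treating $L'$ in the same way, we reach $L_1=L'_1=K_0$. Repeat this with the indices $2,\dots,n$ and their union, and so on. Once the first $n-1$ multisets agree, the last ones agree too.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:final}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $W=W_1\times\dots\times W_r$ with irreducible well-generated factors, and $c=c_1\cdots c_r$ with $c_i$ a Coxeter element of $W_i$. Each reflection belongs to one factor, and a Hurwitz move on reflections from different factors simply swaps them. So every reflection factorization of $c$ is equivalent to a tuple $(B_1,\dots,B_r)$ in which $B_i$ is a reflection factorization of $c_i$ in $W_i$. Elements of $W_i$ are conjugate in $W$ exactly when they are conjugate in $W_i$. Hence, for two factorizations of $c$ with the same multiset of $W$-classes, the two $i$th blocks have the same multiset of $W_i$-classes. They are Hurwitz equivalent by Theorem~\ref{thm:irr}. As this holds for every $i$, the two factorizations are Hurwitz equivalent.
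\end{proof}

\end{document}
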